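\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Infinite multistability and chaotic attractors]{Infinite multistability and chaotic attractors in the discrete two-gene Andrecut--Kauffman model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the discrete two-gene Andrecut--Kauffman model with reaction rates $\alpha_1,\alpha_2$, coupling $\varepsilon$ and multimer length $n$. Rosman, Palczewski, Pilarczyk and Bart{\l}omiejczyk observed chaos and three kinds of bistability in this model numerically. We prove that the model can have infinitely many attracting cycles if and only if $n\ge2$ and $\varepsilon\notin\{0,\frac12,1\}$. For all such $n$ and $\varepsilon$, any prescribed number of attracting cycles coexists with two chaotic attractors on a non-null set of reaction rates. Each chaotic attractor carries an ergodic measure with a positive Lyapunov exponent and a basin of positive area. For $n=3$ and $\varepsilon\le0.98$, this happens within the parameter ranges scanned numerically. Finally, weak coupling admits any prescribed number of chaotic attractors. The proofs are not computer-assisted.
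\end{abstract}

\maketitle

\section{Introduction}

The attractors of a gene regulatory network represent the modes in which a cell can operate. It is therefore natural to ask how many attractors a small network can support, and whether some of them are chaotic.

Andrecut and Kauffman \cite{AK} proposed a discrete-time model of two mutually repressing genes and found chaos in simulations with multimers of length $n=3$ and $n=4$. Periodic windows of the model were studied numerically in \cite{Souza}. Rosman, Palczewski, Pilarczyk and Bart{\l}omiejczyk \cite{RPPB} allowed a different reaction rate for each gene. They computed positive Lyapunov exponents and observed three kinds of bistability: two cycles, two chaotic attractors, and one attractor of each type. For uncoupled genes, they also found four attracting cycles that differ by a phase shift.

Two later papers contain rigorous results. Neunh\"auserer \cite{Neun} proved that the topological entropy is positive for certain equal reaction rates, using the invariant diagonal. This does not show that chaos is seen from a set of initial conditions of positive area, and he points out the difficulty of constructing a suitable invariant measure. Fal\k{e}cki et al.\ \cite{Fal} obtained computer-assisted Morse decompositions. These describe the dynamics at a fixed resolution and leave open what happens inside the isolating neighborhoods. In both \cite{RPPB} and \cite{Neun}, the case $n=2$ is set aside as apparently non-chaotic.

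Our purpose is to prove that all three kinds of bistability occur, simultaneously and for every $n\ge 2$, and to determine exactly for which multimer lengths and couplings the number of attracting cycles can be infinite. To our knowledge, neither a chaotic attractor nor an unbounded number of attractors has been established for this model before.

The mechanism is a homoclinic tangency. Tangencies of surface diffeomorphisms generate infinitely many sinks \cite{Newhouse} and strange attractors \cite{MV}. Coexistence of sinks and strange attractors is known for general two-parameter unfoldings and for the H\'enon family \cite{BMP,BP}. We use the classical rescaling of return maps \cite{PT}, the idea of Gonchenko, Turaev and Shilnikov \cite{GTS} of creating secondary tangencies by varying the ratio of the logarithms of the multipliers (see also \cite{BMP}), and a theorem of Berger \cite{Berger}. Our main contribution is to show that the model contains the required tangencies, with all the nondegeneracy conditions, for every coupling other than $0$, $\frac12$ and $1$.

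In Section~\ref{sec:model}, we introduce the model and state the results. Section~\ref{sec:one} deals with a one-gene map. In Section~\ref{sec:abstract}, we explain how tangencies produce attractors of non-invertible maps, and in Section~\ref{sec:tang} we find such tangencies in the model. Weak coupling is treated in Section~\ref{sec:weak}, and the exceptional cases in Section~\ref{sec:finite}. Section~\ref{sec:concl} discusses the scope of the results.

\section{The Andrecut--Kauffman model}\label{sec:model}

\subsection{Equations for the two-gene model.}
Following \cite{RPPB}, we iterate the map
\begin{equation}\label{eq:F}
F(x,y)=\Big(\frac{\alpha_1}{1+(1-\varepsilon)x^n+\varepsilon y^n}+\beta x,\
\frac{\alpha_2}{1+\varepsilon x^n+(1-\varepsilon)y^n}+\beta y\Big)
\end{equation}
on the positive quadrant. Here $x,y$ are protein concentrations, $\alpha_1,\alpha_2>0$ are reaction rates, $\beta\in(0,1)$ accounts for degradation, $\varepsilon\in[0,1]$ is the coupling, and $n\ge1$ is an integer.

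\begin{definition}
An \emph{attracting cycle} is a periodic orbit whose multipliers have modulus less than $1$. A \emph{chaotic attractor} is the compact support of a non-atomic ergodic invariant probability measure whose maximum Lyapunov exponent is positive and whose basin has positive area. The \emph{basin} consists of the points whose empirical measures converge weakly to this measure.
\end{definition}

We call a set of parameters \emph{non-null} if it has positive outer Lebesgue measure.

\subsection{The one-gene map.}
Put
\[
k(y)=\frac1{1+y^n},\qquad f(y)=f_\alpha(y)=\beta y+\alpha k(y).
\]
The unique positive fixed point $p$ of $f$ satisfies $(1-\beta)p(1+p^n)=\alpha$, and its multiplier is
\begin{equation}\label{eq:sigma}
\sigma=\beta-n(1-\beta)(1-k(p)).
\end{equation}
For a critical point $c>0$ of $f$, write $y_j=f^j(c)$ and $D_j=f'(y_1)\cdots f'(y_j)$, with $D_0=1$. A \emph{regular prehistory} of $c$ is a sequence $y_0=c,y_{-1},y_{-2},\dots$ converging to $p$ such that $f(y_{-j})=y_{-j+1}$ and $f'(y_{-j})\ne0$ for $j\ge1$.

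\begin{definition}
A triple $(n,\beta,\alpha_*)$ with $n\ge2$ is \emph{admissible} if, for $\alpha=\alpha_*$, the map $f$ has a critical point $c>0$ with $f''(c)\neq0$ and the following hold.
\begin{itemize}
\item[(A1)] $-1/\beta<\sigma<-1$.
\item[(A2)] There is a least $m\ge1$ with $y_m=p$, and $\Delta(\alpha)=f_\alpha^m(c(\alpha))-p(\alpha)$ satisfies $\Delta'(\alpha_*)\ne0$.
\item[(A3)] $|D_j|\ge2\beta^j$ for all $j\ge1$.
\item[(A4)] The point $c$ has a regular prehistory.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:adm}
For every $n\ge2$ and every sufficiently small $\beta>0$, there is an admissible triple $(n,\beta,\alpha_*)$. There is also an admissible triple $(3,\frac15,\alpha_*)$ with $42<\alpha_*<62$.
\end{proposition}

\subsection{Main results.}

\begin{theorem}\label{thm:main}
Let $(n,\beta,\alpha_*)$ be admissible, and let $\varepsilon\in(0,1)$, $\varepsilon\ne\frac12$. There is a smooth open arc $\Gamma$ in the quadrant $\alpha_1,\alpha_2>0$, with an endpoint at $(0,\alpha_*(1-\varepsilon)^{-1/n})$, that has the following properties.
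\begin{itemize}
\item[(a)] For a residual subset of $\Gamma$, the map $F$ has infinitely many attracting cycles.
\item[(b)] For every $K$, every open set that meets $\Gamma$ contains a non-null set of pairs $(\alpha_1,\alpha_2)$ for which $F$ has at least $K$ attracting cycles and two disjoint chaotic attractors.
\end{itemize}
\end{theorem}

In particular, for $n=3$ and $\beta=0.2$, the arc can be taken in $(0,100)^2$ if $\varepsilon\le0.75$, and in $(0,250)^2$ if $\varepsilon\le0.98$. These are ranges scanned in \cite{RPPB}.

\begin{theorem}\label{thm:weak}
Let $(n,\beta,\alpha_*)$ be admissible. For every $K$ there is $\varepsilon_K>0$ such that, for each $\varepsilon\in[0,\varepsilon_K)$, the map $F$ has at least $K$ pairwise disjoint chaotic attractors for a non-null set of pairs $(\alpha_1,\alpha_2)$.
\end{theorem}

\begin{theorem}\label{thm:class}
Fix $n\ge1$ and $\varepsilon\in[0,1]$. There exist $\alpha_1,\alpha_2,\beta$ for which $F$ has infinitely many attracting cycles if and only if $n\ge2$ and $\varepsilon\notin\{0,\frac12,1\}$. If $n=1$, then all trajectories converge to a single fixed point.
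\end{theorem}

\section{Admissible parameters of the one-gene map}\label{sec:one}

We begin with two observations. Set
\[
r(y)=\frac{\alpha k(y)}{f(y)}\in(0,1),\qquad
E(y)=\frac{yf'(y)}{f(y)}=1-r(y)\big(n+1-nk(y)\big)\in(-n,1).
\]
For a positive function $z(\alpha)$, put $g[z]=\big((n+1)\alpha z'/z-1\big)/n$. The chain rule gives
\begin{equation}\label{eq:g}
g[f_\alpha(z)]=E(z)\,g[z]+r(z)k(z).
\end{equation}
Write $g_j=g[y_j]$. Then $g_1=r(c)k(c)$ and, when $\sigma<0$, we have $0<g[p]<k(p)$. If $y_m=p$, then $\Delta'\ne0$ is equivalent to $g_m\ne g[p]$.

Next, suppose that for some $\Lambda>1$,
\begin{equation}\label{eq:J}
E<-1\ \text{ on }J=[p/\Lambda,\,p\Lambda]\qquad\text{and}\qquad p<c<f(p/\Lambda).
\end{equation}
Then $f|_J$ is decreasing and expands the distance $|\log(y/y')|$. Hence $f(J)$ contains $J$ and $c$, and iteration of the inverse branch proves (A4).

\begin{proof}[Proof of Proposition~\ref{prop:adm}]
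At a critical point we have $\alpha nc^{n-1}k(c)^2=\beta$, so
\begin{equation}\label{eq:y1}
y_1=\beta c+\frac{\beta(1+c^n)}{nc^{n-1}}>\Big(1+\frac1n\Big)\beta c .
\end{equation}

\emph{Small $\beta$.} Put $\alpha=A\beta^{-(n^2-1)/n}$ and let $\beta\to0$. All estimates are uniform in $A\in[\frac12,2]$. We have $p\sim\alpha^{1/(n+1)}$. The largest critical point is nondegenerate and satisfies $c\sim(n/\beta)^{1/(n+1)}p$. By \eqref{eq:y1}, $y_1^{n+1}\asymp\beta^n\alpha\asymp\beta^{1/n}\to0$, so $y_2\sim\alpha$.

If $y/c\to\infty$, then $f(y)\sim\beta y$ and $f'(y)\sim\beta$. Since $\beta^{n-2}\alpha\asymp p/\beta\gg c$, we get $y_j\sim\beta^{j-2}\alpha$ for $2\le j\le n+1$. Thus $y_{n+1}/p\to A^{n/(n+1)}$, and there is a value of $A$ with $y_{n+1}=p$. Fix it and put $m=n+1$.

We have $\sigma\to-n$, $f'(y_1)\sim-n\alpha y_1^{n-1}\to-\infty$, and $f'(y_j)\sim\beta$ for $2\le j\le n$. This gives (A1) and (A3). By \eqref{eq:g}, $g_1\to0$ and $g_2\to1$. For $2\le j\le n$ we have $E(y_j)\to1$ and $k(y_j)\to0$. Hence $g_m\to1$, whereas $g[p]\to0$, which gives (A2).

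Finally, take $\Lambda=\beta^{-1/(n+2)}$. On $J$ we have $k\to0$ and $\beta y/(\alpha k)=O(\beta\Lambda^{n+1})\to0$, so $E\to-n$. Moreover, $f(p/\Lambda)\sim p\Lambda^n\gg c$ because $n/(n+2)>1/(n+1)$. Thus \eqref{eq:J} holds.

\emph{The case $n=3$, $\beta=\frac15$.} Use the nondegenerate critical point $c\in[5,5.5]$ as the parameter. Then
\[
\alpha=\frac{(1+c^3)^2}{15c^2},\qquad y_1=\frac{4c^3+1}{15c^2},\qquad p+p^4=\frac54\alpha ,
\]
and $\alpha,y_1,p$ increase with $c$. Substitution gives
\[
\begin{array}{c|ccccc}
c&\alpha&y_1&y_2&y_3&p\\ \hline
5&42.336&1.336&\in(12.7,12.8)&<2.6&>2.66\\
5.5&\in(61.7,61.8)&\in(1.46,1.47)&>15&>3&<2.94
\end{array}
\]
Hence $y_3=p$ for some intermediate $c$. For this value,
\[
42<\alpha<62,\quad 1.33<y_1<1.47,\quad 2.66<p<2.94,
\]
and consequently $k(y_1)>0.239$, $y_2>10$ and $k(p)<0.051$. It follows that
\begin{gather*}
-2.2<\sigma<-2,\qquad f'(y_1)<0.2-126\cdot1.33^2\cdot0.239^2<-12,\\
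f'(y_2)>0.2-186/10^4>0.18 .
\end{gather*}
This gives (A1) and (A3). Further, $0<g_1<0.008$, $r(y_1)>0.97$, and $E(y_2)=y_2f'(y_2)/p>0.6$. By \eqref{eq:g}, $g_2>0.97\cdot0.239-3\cdot0.008>0.2$ and $g_3>0.12>g[p]$, which gives (A2).

Take $\Lambda=\frac43$. On $J$ we have $k<0.12$ and
\[
\frac{\beta y}{\alpha k(y)}=\frac{y+y^4}{4(p+p^4)}\le\frac14\Big(\frac43\Big)^4<0.8 ,
\]
so $E<1-3.64/1.8<-1$. Since $p^3>18.8$, we have $c^4<15\alpha=12(p+p^4)<(1.9p)^4$ and
\[
\frac{f(3p/4)}p=0.15+0.8\,\frac{1+p^3}{1+27p^3/64}>1.9 .
\]
Thus \eqref{eq:J} holds again.
\end{proof}

\section{From homoclinic tangencies to attractors}\label{sec:abstract}

The map $F$ need not be invertible, so we prove the required bifurcation results in a local form that does not assume invertibility.

\subsection{Transitions.}
Let $G=G_\pi$ be a smooth family of planar maps, with $\pi$ near $\pi_0$. Suppose that $G$ has a fixed point with multipliers
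\begin{equation}\label{eq:saddle}
0\le\lambda<1,\qquad\sigma<-1,\qquad\lambda|\sigma|<1 .
\end{equation}
We assume that there are coordinates $(s,u)\in V=[-1,1]^2$, of class $C^{10}$ jointly with $\pi$, in which $G$ equals $L(s,u)=(\lambda s,\sigma u)$ on $V\cap L^{-1}(V)$. For $\lambda>0$, put
\[
\theta=-\log\lambda/\log|\sigma| .
\]
Sternberg's theorem with parameters \cite{IY,PT} states that a smooth family can be linearized near a nonresonant hyperbolic fixed point with any prescribed finite smoothness, for all nearby parameters. Hence such coordinates exist whenever $\theta(\pi_0)$ is irrational.

\begin{definition}
A \emph{transition} is the restriction $T=(X,Y)$ of an iterate $G^q$ to a neighborhood of an \emph{initial point} $(0,u_0)$, $0<|u_0|<1$, such that for $\pi=\pi_0$ the image $T(0,u_0)$ lies on the $s$-axis in the interior of $V$. It is \emph{transverse} if $Y_u(0,u_0)\ne0$. It is a \emph{tangency} if $Y_u(0,u_0)=0\ne Y_{uu}(0,u_0)$.
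\end{definition}

For a tangency, we continue $u_0=u_0(\pi)$ as a critical point of $Y(0,\cdot)$ and put
\[
\zeta=Y,\qquad s_0=X,\qquad b=Y_s,\qquad d=\tfrac12Y_{uu},
\]
all evaluated at $(0,u_0)$. We call $\zeta(\pi)$ the \emph{splitting function}.

A sequence of functions indexed by $N$ is \emph{negligible} if it tends to zero exponentially in $C^3$, with parameters counted among the variables. Note that differentiating $\lambda^N$ or $\sigma^{-N}$ only introduces factors polynomial in $N$.

\begin{lemma}\label{lem:ren}
Let $T$ be a tangency. For large $N$ there is a small rectangle with coordinates $(v,w)\in[-4,4]^2$ in which
\[
G^{N+q}(v,w)=(v^2+A_N(\pi),0)+B_N(v,w,\pi),
\]
where $B_N$ is negligible. For bounded $a$, the equation $A_N(\pi)=a$ can be written as $\zeta(\pi)+R_N(\pi,a)=0$, where $R_N$ is negligible.
\end{lemma}

\begin{proof}
Fix $\gamma$ with $1<\gamma<|\sigma|$ and $\gamma\lambda|\sigma|<1$ near $\pi_0$. Put
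\begin{gather*}
s=s_0+\gamma^N\sigma^{-N}w,\qquad u=\sigma^{-N}(u_0+\tau),\qquad\tau=\sigma^{-N}v/d,\\
A_N=d\sigma^{2N}\big(Y(\lambda^Ns_0,u_0)-\sigma^{-N}u_0\big).
\end{gather*}
The last formula gives the claim about $A_N=a$. The image $(v',w')$ of $(v,w)$ under $TL^N$ satisfies
\begin{align*}
w'&=\gamma^{-N}\sigma^N\big(X(\lambda^Ns,u_0+\tau)-s_0\big)=O(\gamma^{-N}),\\
v'-A_N&=d\sigma^{2N}\big(Y(\lambda^Ns,u_0+\tau)-Y(\lambda^Ns_0,u_0+\tau)\big)\\
&\quad+d\sigma^{2N}\big(Y(\lambda^Ns_0,u_0+\tau)-Y(\lambda^Ns_0,u_0)\big).
\end{align*}
The first term in $v'-A_N$ is $O((\gamma\lambda|\sigma|)^N)$. Since $Y_u(0,u_0)=0$, the second is $v^2+O((\lambda|\sigma|)^N)+O(|\sigma|^{-N})$. By Taylor's formula with integral remainder, each error is a sum of exponentially small factors times functions bounded in $C^3$. Hence the errors are negligible.
\end{proof}

\subsection{Attractors of the return maps.}
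We use the following result. In \cite{Berger}, a physical SRB measure is ergodic, has a positive Lyapunov exponent and a basin of positive area, and has absolutely continuous conditional measures on unstable manifolds. In particular, it has no atoms.

\begin{theorem}[Berger {\cite[Main Theorem]{Berger}}]\label{thm:berger}
For every $\eta>0$ there are $a_0>-2$, close to $-2$, and $\delta>0$ with the following property. If $B\colon\mathbb R^3\to\mathbb R^2$ has $C^2$-norm less than $\delta$, then the map $(v,w)\mapsto(v^2+a,0)+B(v,w,a)$ has a physical SRB measure for all $a$ in a subset of $[-2,a_0]$ of relative measure greater than $1-\eta$.
\end{theorem}

After decreasing $\delta$, it is enough to have $B$ defined on $[-4,4]^3$. Indeed, replace $B$ with $\chi(v)\chi(a)B(v,\phi(w),a)$. Here $\chi$ is a cutoff supported in $(-4,4)$ and equal to $1$ on $[-3,3]$, and $\phi\colon\mathbb R\to(-2,2)$ is a diffeomorphism with bounded derivatives that is the identity on $[-1,1]$. Points with $|v|>3$ escape to infinity, and every image has $|w|<1$. Thus the measure is supported in $[-3,3]\times[-1,1]$, where the two maps agree. Moreover, if $(v,w)$ is in the basin for the extended map, then $(v,\phi(w))$ is in the basin for the original map, so the latter basin has positive area.

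If the map in question is an iterate of $G$, then averaging the measure over one period yields a chaotic attractor of $G$.

\begin{lemma}\label{lem:attr}
\begin{itemize}
\item[(i)] Suppose that the splitting function of a tangency has a simple zero at $\pi_0$ along an arc. Then there are points $\pi_N\to\pi_0$ of this arc at which $G$ has an attracting cycle of period at least $N$.
\item[(ii)] Let $\pi\in\mathbb R^2$. Suppose that there are two tangencies at $\pi_0$, that their splitting functions have independent differentials, and that the initial point of the second is not in the closure of the homoclinic orbit of the first. Then every neighborhood of $\pi_0$ contains a non-null set of parameters with two disjoint chaotic attractors.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Solve $A_N=0$ along the arc. The return map is then $C^2$-close to $(v^2,0)$ and has an attracting fixed point. Its first $N$ iterates under $L$ are distinct.

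(ii) By Lemma~\ref{lem:ren} and the implicit function theorem, the equations $A_{1,N}=a_1$, $A_{2,N}=a_2$ have a solution $\pi_N(a_1,a_2)$ for $|a_i|\le5$, and $\pi_N\to\pi_0$ in $C^2$. The map $\pi_N$ is a diffeomorphism onto its image, with inverse $(A_{1,N},A_{2,N})$.

Apply Theorem~\ref{thm:berger} with $\eta=\frac13$. For large $N$ and every sufficiently small $|e|$, both return maps satisfy its hypothesis along the curve $a\mapsto\pi_N(a,a+e)$. Both therefore have a chaotic attractor for at least a third of the values $a\in[-2,a_0]$. By Fubini's theorem, the resulting set of parameters is non-null.

As $N\to\infty$, the first attractor lies in an arbitrarily small neighborhood of the closure of the first homoclinic orbit. Every orbit in the second attractor passes arbitrarily close to the second initial point. Hence the attractors are disjoint for large $N$.
\end{proof}

\subsection{Secondary tangencies.}

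\begin{lemma}\label{lem:sec}
Let $\pi\in\mathbb R^2$ and $\lambda>0$. Suppose that at $\pi_0$ there is a transverse transition $\hat T$, and a tangency $T$ with $s_0b\ne0$ whose splitting function has a nonzero differential. Suppose that $\theta$ has a nonzero derivative at $\pi_0$ along $\Gamma=\{\zeta=0\}$. Then, at points of $\Gamma$ arbitrarily close to $\pi_0$, there is a second tangency whose splitting function has a nonzero derivative along $\Gamma$, and whose initial point is not in the closure of the homoclinic orbit of $T$.
\end{lemma}

\begin{proof}
Parametrize $\Gamma$ by $\nu$, with $\pi_0$ at $\nu=0$. We look for a tangency of the form $\hat TL^MTL^NT$.

On $\Gamma$, the Morse lemma gives a coordinate $\tilde\tau$ on the $u$-axis, centered at $u_0$, such that $Y(0,\cdot)=d\tilde\tau^2$. Take large $N$ of the parity for which $\sigma^Ndu_0>0$. For $u$ near $u_0$, the solution $\tilde\tau=(\sigma^{-N}u/d)^{1/2}$ of $\sigma^Nd\tilde\tau^2=u$ is negligible. Hence $L^NT$ maps an arc of the $u$-axis diffeomorphically onto a graph
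\[
s=S(u)=\lambda^N(s_0+\text{negligible})
\]
over a fixed neighborhood of $u_0$. This arc is close to $(0,u_0)$ and does not contain it. Since $(0,u_0)$ is isolated in the closure of its homoclinic orbit, the arc misses this closure.

Write $\hat T=(\hat X,\hat Y)$. Near the initial point $(0,\hat u)$ of $\hat T$, the set $\hat Y=0$ is a graph $u=Z(s)$ with $Z(0)=\hat u$. Put
\[
\Phi=Y(S(u),u)-\sigma^{-M}Z\big(\lambda^MX(S(u),u)\big).
\]
Near a zero of $\Phi$, the second component of $\hat TL^MT(S(u),u)$ equals $\Phi$ times a nonvanishing function. It thus suffices to find a nondegenerate critical point of $u\mapsto\Phi$ whose critical value has a simple zero as a function of $\nu$.

Choose $M$ with $|M-\theta(0)N|\le2$ and $s_0b\,\sigma^{-M}\hat u>0$. Along a subsequence, $\sigma(0)^{-M}/\lambda(0)^N$ tends to a limit $C\ne0$. Substituting $\nu=z/N$ and $u=u_0+\tau$, we obtain
\[
\Phi=Y(0,u_0+\tau)+\lambda(0)^NW_N(\tau,z).
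\]
For small $\tau$ and bounded $z$, the functions $W_N$ converge in $C^2$ to
\[
W(\tau,z)=s_0Y_s(0,u_0+\tau)\,e^{z\lambda'/\lambda}-C\hat u\,e^{-z\theta\sigma'/\sigma},
\]
where all coefficients are evaluated at $\nu=0$. The first term of $\Phi$ is $\tau^2$ times a nonvanishing function. Therefore $\Phi$ has a nondegenerate critical point $\tau=O(\lambda(0)^N)$, and the critical value divided by $\lambda(0)^N$ converges in $C^1$ to $W(0,z)$.

The numbers $s_0b$ and $C\hat u$ have the same sign, and
\[
\lambda'/\lambda+\theta\sigma'/\sigma=-\theta'\log|\sigma|\ne0 .
\]
Hence $W(0,\cdot)$ has a simple zero, and so does the critical value for large $N$.
\end{proof}

\section{Homoclinic tangencies in the model}\label{sec:tang}

Fix an admissible triple and $\varepsilon\in(0,1)\setminus\{\frac12\}$. Put
\[
\kappa=\frac\varepsilon{1-\varepsilon}\ne1,\qquad\mu=\varepsilon\alpha_1^n,\qquad\alpha=(1-\varepsilon)^{1/n}\alpha_2 .
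\]
In the variables $x/\alpha_1$ and $(1-\varepsilon)^{1/n}y$, again denoted by $x$ and $y$, the map \eqref{eq:F} becomes
\[
G_\pi(x,y)=\Big(\beta x+\frac1{1+\kappa y^n+\mu x^n/\kappa},\ \beta y+\frac\alpha{1+y^n+\mu x^n}\Big),\qquad\pi=(\alpha,\mu).
\]
On bounded sets, this family is analytic for $\mu$ near $0$. For $\mu=0$ it is the skew product
\[
(x,y)\mapsto(\beta x+h(y),f(y)),\qquad h(y)=\frac1{1+\kappa y^n}.
\]
Let $\pi_*=(\alpha_*,0)$. The fixed point $P=(h(p)/(1-\beta),p)$ has multipliers $\beta$ and $\sigma$. Its continuation satisfies \eqref{eq:saddle} near $\pi_*$ by (A1).

\subsection{The stable manifold.}
For $\pi$ near $\pi_*$, the stable manifold of $P$ contains a graph $y=\omega(x;\pi)$ over $[0,1/(1-\beta)]$, depending smoothly on $\pi$, with $\omega=p(\alpha)$ for $\mu=0$. The map $G$ is a local diffeomorphism near this graph and maps it injectively into itself. For $y$ near $c$, define
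\[
H(x,y;\pi)=\bar y-\omega(\bar x;\pi),\qquad\text{where }(\bar x,\bar y)=G_\pi^m(x,y).
\]
For $\mu=0$ we have $H=f_\alpha^m(y)-p(\alpha)$, which is independent of $x$.

\begin{lemma}\label{lem:Q}
The function $Q(\xi)=\partial_\mu H(\xi,c;\pi_*)$ is a polynomial of degree exactly $n$.
\end{lemma}

\begin{proof}
Let $(x_j,y_j)$ be the orbit of $(\xi,c)$ at $\pi_*$, and let a dot denote $\partial_\mu$ at $\pi_*$. The variational equation and the invariance of the graph give
\begin{gather*}
\dot y_{j+1}=f'(y_j)\dot y_j-\alpha k(y_j)^2x_j^n,\qquad\dot y_0=0,\\
\sigma\dot\omega(x)-\alpha k(p)^2x^n=\dot\omega(\beta x+h(p)).
\end{gather*}
Solving the first equation up to $j=m$, and iterating the second from $x_m$, we get
\[
Q(\xi)=\dot y_m-\dot\omega(x_m)=-\alpha D_{m-1}\sum_{j\ge0}\frac{k(y_j)^2x_j^n}{D_j}.
\]
Here $x_j-\beta^j\xi$ is bounded and independent of $\xi$, and $|D_j|$ grows like $|\sigma|^j$. Thus $Q$ is a polynomial. It remains to show that $\Sigma=\sum_j\beta^{nj}k(y_j)^2/D_j$ is nonzero.

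Put $e_j=(\beta^j/y_j)^{n-1}$, $U_j=\beta^{j+1}/D_j$ and $U_{-1}=0$. Since $n\alpha y^{n-1}k(y)^2=\beta-f'(y)$ and $f'(c)=0$, summation by parts gives
\[
n\alpha\Sigma=\sum_{j\ge0}e_j(U_j-U_{j-1})=\sum_{j\ge0}U_j(e_j-e_{j+1}).
\]
The sequence $e_j$ decreases to $0$ because $y_{j+1}>\beta y_j$. We have $U_0=\beta$, and $|U_j|\le\beta/2$ for $j\ge1$ by (A3). Hence $n\alpha\Sigma\ge\beta(e_0-\frac32e_1)$. This is positive, since \eqref{eq:y1} gives $e_0/e_1>(1+1/n)^{n-1}\ge\frac32$.
\end{proof}

\subsection{The unstable manifold.}
At $\pi_*$, a regular prehistory of $c$ lifts to a backward orbit $(x_{-j},y_{-j})$ converging to $P$, where
\[
x_{-j}=\sum_{i\ge0}\beta^ih(y_{-j-1-i}).
\]
Let $\Xi$ be the set of the values $\xi=x_0$ obtained in this way. The Jacobian $\beta f'(y_{-j})$ is nonzero for $j\ge1$. Hence an iterate of a piece of the local unstable manifold is a graph $x=\psi_\xi(y;\pi)$ over a neighborhood of $c$. It depends smoothly on $\pi$, and $\psi_\xi(c;\pi_*)=\xi$.

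\begin{lemma}\label{lem:Xi}
At $\pi_*$, we have $G^m(\xi,c)\ne P$ for every $\xi\in\Xi$. Moreover, $\Xi$ is infinite.
\end{lemma}

\begin{proof}
We have $h=\varphi\circ k$, where $\varphi(t)=t/(\kappa+(1-\kappa)t)$. Since $\kappa\ne0,1$, the function $\varphi$ is strictly convex or strictly concave on $[0,1]$. Let $\langle\cdot\rangle$ denote the average over the points $y_{m-1-i}$, $i\ge0$, with weights $(1-\beta)\beta^i$. Iterating the skew product gives
\[
(1-\beta)x_m=\langle\varphi\circ k\rangle,\qquad\langle k\rangle=(1-\beta)y_m/\alpha=k(p).
\]
The averaged points are not all equal. By Jensen's inequality, $(1-\beta)x_m\ne\varphi(k(p))=h(p)$, which is the first claim.

Fix a regular prehistory, with value $\xi$. The points $y_{-l}$ differ from $p$ and eventually alternate between its two sides. The map $f^m$ has a nondegenerate extremum at $c$ with value $p$. Hence, for infinitely many $l$, there are points $c_l\ne c$ with $c_l\to c$ and $f^m(c_l)=y_{-l}$.

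Form a new prehistory as follows. Start with $y_0,\dots,y_{-l}$, go on with $f^{m-1}(c_l),\dots,c_l$, and then apply to $c_l$ the inverse branches of the original prehistory. For large $l$, the result is regular. Its value $\xi_l$ satisfies
\[
\beta^{-l}(\xi_l-\xi)\longrightarrow x_m-\frac{h(p)}{1-\beta}\ne0,
\]
because the first coordinate at time $-l$ tends to $x_m$ on the new backward orbit and to that of $P$ on the old one. Hence infinitely many $\xi_l$ are distinct.
\end{proof}

\subsection{Coexistence of attractors.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: the arc.} For $\xi\in\Xi$, the function $y\mapsto H(\psi_\xi(y;\pi),y;\pi)$ has a nondegenerate critical point near $c$. Denote its critical value by $\zeta_\xi(\pi)$. Since $H_x=H_y=0$ at $(\xi,c;\pi_*)$, we have
\[
\zeta_\xi(\alpha,\mu)=\Delta'(\alpha_*)(\alpha-\alpha_*)+Q(\xi)\mu+O(|\pi-\pi_*|^2).
\]
By (A2), the set $\zeta_\xi=0$ is a smooth curve parametrized by $\mu$. The derivative of $\theta$ along it at $\mu=0$ equals
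\begin{equation}\label{eq:dtheta}
\theta_\mu-\theta_\alpha\,Q(\xi)/\Delta'(\alpha_*).
\end{equation}
Here $\theta_\alpha\ne0$, because for $\mu=0$ we have $\lambda=\beta$, while $d\sigma/d\alpha\ne0$ by \eqref{eq:sigma}.

By Lemma~\ref{lem:Q}, only finitely many $\xi$ make \eqref{eq:dtheta} or $Q'(\xi)$ vanish. By Lemma~\ref{lem:Xi}, we can choose $\xi_1,\xi_2\in\Xi$ outside this finite set with $Q(\xi_1)\ne Q(\xi_2)$. Label them so that $Q(\xi_2)-Q(\xi_1)$ and $(f^m)''(c)$ have opposite signs. Let $\Gamma$ be the part of $\{\zeta_{\xi_1}=0\}$ with $0<\mu<\mu_0$, where $\mu_0$ is small. Then $\theta$ has a nonzero derivative along $\Gamma$, so points with irrational $\theta$ are dense in $\Gamma$.

\emph{Step 2: the hypotheses of Lemma~\ref{lem:sec}.} Fix such a point and take linearizing coordinates. Let $z$ be the point of the graph of $\psi_{\xi_1}$ at which the critical value is attained. Some iterate $G^l$ maps a point $(0,u_0)$ to $z$. It is a local diffeomorphism there and sends the $u$-axis to this graph.

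The point $G^m(z)$ lies on the graph of $\omega$, and it differs from $P$ by Lemma~\ref{lem:Xi} and continuity. A further iterate takes it to a point $(s_0,0)$ with $s_0\ne0$. We obtain a transition $T=(X,Y)$ in which $Y$ equals $H\circ G^l$ times a nonvanishing function. Thus $T$ is a tangency, and its splitting function has a nonzero differential and vanishes on $\Gamma$. Since $H_x\equiv0$ for $\mu=0$,
\[
H_x(z)=\mu\big(Q'(\xi_1)+o(1)\big)\ne0\qquad(\mu\to0).
\]
Hence the differential of $Y$ at $(0,u_0)$ is nonzero. As $Y_u=0$ there, we get $b\ne0$.

On $\Gamma$ we also have $\zeta_{\xi_2}=(Q(\xi_2)-Q(\xi_1))\mu+O(\mu^2)$. By the choice of signs, $H$ has a simple zero on the graph of $\psi_{\xi_2}$. This gives a transverse transition in the same way.

\emph{Step 3: attractors.} By Lemma~\ref{lem:sec}, a dense subset of $\Gamma$ has a second tangency that unfolds along $\Gamma$ with nonzero speed. By Lemma~\ref{lem:attr}(i), for each $N$ the points with an attracting cycle of period at least $N$ are dense in $\Gamma$. They also form a relatively open set. Intersecting these sets over $N$ proves (a).

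By (a) and the persistence of attracting cycles, an open set that meets $\Gamma$ contains a smaller open set that meets $\Gamma$ and on which there are at least $K$ attracting cycles. The smaller set contains a point with a second tangency. The two splitting functions have independent differentials there, since the first vanishes on $\Gamma$ and the second has a nonzero derivative along $\Gamma$. Lemma~\ref{lem:attr}(ii) now proves (b), because $(\alpha_1,\alpha_2)\mapsto(\alpha,\mu)$ is a diffeomorphism for $\alpha_1>0$.
\end{proof}

\section{Many chaotic attractors under weak coupling}\label{sec:weak}

We combine the phase shift observed in \cite{RPPB} with the density estimate in Theorem~\ref{thm:berger}.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Take $a_0$ and $\delta$ corresponding to $\eta=1/(2K)$. The family $(s,y)\mapsto(0,f_\alpha(y))$ is linear in the Koenigs coordinate at $p$, with $\lambda=0$. By (A2)--(A4), the passage from a point $y_{-l}$ near $p$ to $y_m=p$ is a tangency with $\zeta'(\alpha_*)\ne0$.

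Put $q=N+l+m$. Lemma~\ref{lem:ren} gives parameters $\alpha_N(a)$ and intervals $I$, with coordinate $v\in[-4,4]$, on which
\[
f_{\alpha_N(a)}^q(v)=v^2+a+o(1)\qquad\text{in }C^2\text{ with respect to }(v,a).
\]
For large $N$, we have $f^j(I)\cap I=\emptyset$ for $0<j<q$. Indeed, for $j\le N$ the Koenigs coordinate on $f^j(I)$ is $\sigma^{j-N}(u_0+o(1))$. The remaining images are close to the points $y_{-l+1},\dots,y_{m-1}$, which differ from $p$, while $I$ shrinks to $p$. Fix $N\ge K$ so large that this holds and the error term is less than $\delta/4$ and $1/100$.

For some $a$ near $0$, the critical point of the return map is fixed. Take the corresponding parameter as $\alpha_2$. Then $f_{\alpha_2}$ has a cycle of period $q$ with multiplier $0$. Choose $K$ of its points $z_1,\dots,z_K$. On the rectangles $R_i=I\times[z_i-4\rho,z_i+4\rho]$, use the coordinates $v$ and $w=(y-z_i)/\rho$.

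For $\varepsilon=0$ and $\alpha_1=\alpha_N(a)$, we have $F=f_{\alpha_1}\times f_{\alpha_2}$, and the $w$-component of $F^q$ on $R_i$ is $O(\rho)$ in $C^2$. Fix $\rho$ so small that the rectangles are disjoint and all $K$ return maps are $\delta/2$-close to $(v^2+a,0)$.

For all small $\varepsilon$, and all $\alpha_2$ in a small interval, the return maps remain $\delta$-close to $(v^2+a,0)$, and we still have $F^j(R_{i'})\cap R_i=\emptyset$ for $0<j<q$. By Theorem~\ref{thm:berger}, all $K$ return maps have a chaotic attractor for at least half of the values $a\in[-2,a_0]$. The corresponding attractors of $F$ are disjoint, since a common point of two of them would have an iterate in some $R_i\cap F^j(R_{i'})$ with $i\neq i'$ and $0\le j<q$. Fubini's theorem completes the proof.
\end{proof}

\section{Parameters with finitely many attracting cycles}\label{sec:finite}

By \cite[Proposition~4.1]{RPPB}, the map $F$ has a positively invariant absorbing rectangle $[0,b_1]\times[0,b_2]$. On this rectangle, both components of $F$ are bounded away from zero. Hence there is a compact, positively invariant, absorbing rectangle $R$ in the open quadrant.

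\begin{proof}[Proof of Theorem~\ref{thm:class}]
The ``if'' part follows from Proposition~\ref{prop:adm} and Theorem~\ref{thm:main}. We consider the remaining cases in turn.

\emph{The case $n=1$.} With $A=1+(1-\varepsilon)x+\varepsilon y$, we have
\[
|x\partial_xF_1|+|y\partial_yF_1|\le\beta x+\alpha_1(A-1)/A^2<F_1,
\]
and similarly for $F_2$. Thus $F|_R$ is a contraction for the maximum norm in the coordinates $(\log x,\log y)$.

\emph{The cases $\varepsilon=0$ and $\varepsilon=\frac12$.} By Fatou's theorem, a rational map of degree at least $2$ has finitely many attracting cycles \cite{Milnor}. For $\varepsilon=0$, the map $F$ is a product of two such maps. For $\varepsilon=\frac12$, each iteration multiplies $\alpha_2x-\alpha_1y$ by $\beta$. Hence all cycles lie on the line $\alpha_2x=\alpha_1y$, on which $F$ is a rational map of degree $n+1$.

\emph{The case $\varepsilon=1$.} Attracting points of a given period are isolated points of a semialgebraic set, so there are finitely many of them. It suffices to bound the periods. Such bounds for strongly monotone maps are due to Hess and Pol\'a\v{c}ik \cite{HP}. We give a direct argument for our map.

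Reverse the sign of $y$. Then the entries of $DF$ on $R$ lie in a compact subinterval of $(0,\infty)$, and $F$ preserves the componentwise order. Let $z_t$ and $z_t'$ be the trajectories of two distinct points of one cycle. Distinct points of a cycle of an order-preserving map are incomparable, so the components of $e_t=z_t'-z_t$ always have strictly opposite signs.

We have $e_{t+1}=M_te_t$, where $M_t$ is the mean of $DF$ over the segment from $z_t$ to $z_t'$. Since $e_{t+1}$ also has components of opposite signs, the ratio of the absolute values of the components of $e_t$ is bounded above and below. A fixed proportion therefore cancels in each row of $M_te_t$, and componentwise
\[
|e_{t+1}|\le\vartheta M_t|e_t|\le\vartheta(1+C\|e_t\|)\,DF(z_t)|e_t| .
\]
Here $\vartheta<1$ and $C$ are independent of the cycle.

Suppose that the cycle is attracting and has period $q$. The Perron--Frobenius theorem gives a periodic sequence of positive row vectors $\ell_t$, with entries summing to $1$, such that $\ell_{t+1}DF(z_t)=a_t\ell_t$ and $a_0\cdots a_{q-1}<1$. The numbers $a_t$ and the entries of $\ell_t$ are uniformly bounded away from zero. Hence $V_t=\ell_t|e_t|$ is comparable to $\|e_t\|$, and
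\[
V_{t+1}\le\vartheta(1+C'V_t)\,a_tV_t .
\]

Call $t$ \emph{good} if $a_t\cdots a_{t+j-1}\le\vartheta^{-j/2}$ for all $j\ge1$. As in Pliss's lemma, a fixed positive proportion of the times is good. To see this, let $S_t=\sum_{i<t}\log(a_i\vartheta^{1/2})$. The quantity $\max_{j\ge t}S_j$ drops only at good times, each time by a bounded amount, and it drops by at least $\frac q2\log(1/\vartheta)$ per period.

If $t$ is good and $1+C'V_t\le\vartheta^{-1/4}$, then induction gives $V_{t+j}\le\vartheta^{j/4}V_t\to0$. This is impossible for distinct points of a cycle. Thus the points $z_t$ at good times are uniformly separated in $R$. Their number is bounded, and hence so is $q$.
\end{proof}

\section{Conclusions and future research directions}\label{sec:concl}

Two genes are enough to support infinitely many stable modes of expression. Dimers suffice, and the coupling only has to avoid three values. For these values, the model decouples, collapses onto a line, or becomes monotone. The three kinds of bistability reported in \cite{RPPB} occur together on non-null sets of reaction rates.

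The results have some limitations. The arc $\Gamma$ lies near $\alpha_1=0$, and we do not estimate its length, the sizes of the basins, or the measure of the parameter sets. In particular, we do not certify the individual examples listed in \cite[Table~1]{RPPB}. For $n=2$, our construction uses large reaction rates, so it does not contradict the absence of chaos in earlier simulations with smaller rates.

It would be interesting to know whether arbitrarily many chaotic attractors can coexist for a fixed coupling, and whether infinitely many attracting cycles occur for a set of reaction rates of positive area.

\end{document}
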